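# Covert Queueing Channels under Arbitrary Scheduling Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Users who share a packet scheduler can signal to one another through their queueing delays. The capacity of this covert channel is known for a few fixed policies. We ask how small it can be made by any policy, with unlimited memory and private randomness. For two users we construct a work-conserving policy that leaks at most $\frac12\log_2\frac43\approx0.2075$ bits per slot, and we prove that every work-conserving policy leaks at least $0.1844$. The value $\frac12\log_2\frac43$ is exactly optimal when leakage is measured as what the scheduler adds to other channels between the users. It is also exactly optimal when unserved packets are dropped, and in that case we determine the optimum for any number of users. Finally, among all policies that stay within $D$ slots of a first-come-first-served server of rate $1-\varepsilon$, the least covert capacity is asymptotic to $\frac1D\log_2\frac{1}{\varepsilon+1/D}$ as $\varepsilon+1/D\to0$.

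## I. Introduction

Isolation between the tenants of a system is undermined by the resources they share [1]. A packet scheduler is a basic example. One user modulates her traffic, and another reads the modulation from the service times of his own packets. Such covert queueing channels (CQCs) have been demonstrated in data center networks [2].

Ghassami and Kiyavash [3] showed that the CQC of a first-come-first-served (FCFS) scheduler carries $0.8114$ bits per slot. Time-division multiple access closes the channel, but it wastes the slots of inactive users. The conclusion of [3] poses two problems: to find the capacity under other policies, particularly randomized ones, and to design policies that guarantee both security and throughput.

We address both by minimizing the covert capacity over all policies. The users know the policy, while the scheduler knows neither their code nor which of them is sending. There are three results.

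1. For two users, work conservation costs about one fifth of a bit per slot (Theorem 1). The least *amortized* capacity, which counts what the scheduler adds to any other link from sender to receiver, is exactly $\frac12\log_2\frac43$. The least stand-alone capacity lies between $0.1844$ and this value.
2. For a bufferless scheduler with $K$ users, the least covert capacity has a single-letter formula. It equals $\frac12\log_2\frac43$ for $K=2$ and tends to a full bit per slot as $K\to\infty$ (Theorem 2).
3. If the scheduler may add $D$ slots of delay and give up a fraction $\varepsilon$ of its throughput, the least covert capacity is $(\ell+O(\log\ell))/D$, where $\ell=-\log_2(\varepsilon+1/D)$ (Theorem 3). At full throughput this is asymptotic to $(\log_2D)/D$.

Section II discusses earlier work, and Section III sets up the model. Sections IV, V and VI prove the three theorems, and Section VII concludes.

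## II. Related Works

Most capacity results for timing channels concern a fixed mechanism. Anantharam and Verdú [4] treated the single-server queue, and Bedekar and Azizoğlu [5] its discrete-time version. For shared schedulers, the capacity is $0.8114$ under FCFS [3] and $0.6942$ under round robin [6], [7]. Particular noisy arbiters and schedulers were analyzed in [8], [9].

Optimization over policies has mainly been studied for side channels, where the victim's traffic follows a given law. Kadloor and Kiyavash [10] showed that round robin is the most private work-conserving policy under an estimation-error criterion. Gong and Kiyavash [11] bounded the leakage of Bernoulli traffic for all *deterministic* work-conserving policies. The accumulate-and-serve policy of [12] trades delay for privacy. Allocators and schedulers with strong isolation guarantees appear in [13], [14].

The closest minimax formulation is that of Giles and Hajek [15], in which a jammer delays a single flow that the receiver observes directly. They found a saddle point for maximum-delay jammers in continuous time and bounds in other cases. General leakage games are studied in [16]. We know of no earlier determination of the least covert capacity over randomized, history-dependent policies for a shared scheduler.

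Several of our tools are borrowed. Theorems 1 and 2 follow the pattern of Aumann and Maschler's repeated games with incomplete information [17]: the informed side plays without revealing its secret, and the other side uses Blackwell approachability [18]. Here the secret is the direction of communication. Amortized capacity is modeled on the corresponding notion for bipartite quantum gates [19]. Batching, padding and random placement, which we use in Theorem 3, appear in various forms in [12], [13], [15].

## III. System Description

We use the slotted model of [3], with users $1,\dots,K$. At the start of a slot each user issues at most one packet. The scheduler then serves the oldest packet of one user, or idles. Each user observes only his own departures. Unserved packets wait, except in the *bufferless* system of Section V, where they are dropped. We use the following notation.

- $R_t$: the set of users who are *present*, meaning that they have a packet waiting, after the arrivals of slot $t$.
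- $G_t\in R_t\cup\{*\}$: the user served in slot $t$, where $*$ means idle.
- $T$: a *cut*, that is, a nonempty proper subset of the users. The decoder controls the users in $T$ and the encoder controls the rest.
- $Y_t$: the decoder's observation, equal to $G_t$ if $G_t\in T$ and to $*$ otherwise.

Logarithms are in base 2, $h_2$ is the binary entropy, and $\mathrm{KL}$ is relative entropy.

A *policy* $\pi$ specifies the law of $G_t$ given all arrivals up to slot $t$ and $G_1,\dots,G_{t-1}$. It is *work-conserving* if $G_t\ne *$ whenever $R_t\neq\emptyset$.

**Definition 1.** A *scheme* of length $n$ has a cut $T$, a message $W$ and a key $Z$, where $W$ and $Z$ are independent and finite-valued. The encoder's arrivals are functions of $W$, $Z$ and her past departures. The decoder's arrivals in slot $t$ are functions of $(Z,Y^{t-1})$. The *covert capacity* of $\pi$ is
$$C(\pi)=\limsup_{n\to\infty}\frac1n\sup I(W;Z,Y^n),$$
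where the supremum is over schemes of length $n$.

The key does not increase the supremum, since it can be fixed at its best value. By Fano's inequality, $C(\pi)$ bounds every rate achievable with vanishing error. We use mutual information because vanishing error alone is too weak a security criterion for arbitrary policies. For example, a policy may toss one coin and give the winner permanent priority. No code for a fixed direction then has vanishing error, yet each direction carries one bit per slot with probability $\frac12$.

A scheduler is rarely the only channel between two users, so we also measure what it adds to the others.

**Definition 2.** In a *scheme with a link*, the encoder also passes a finite-valued symbol $S_t$, computed from what she knows, to the decoder before slot $t$. The decoder's arrivals are functions of $V_t=(Z,S^t,Y^{t-1})$. By the chain rule,
$$I(W;Z,S^n,Y^n)=\sum_{t=1}^nI(W;S_t\mid Z,S^{t-1},Y^{t-1})+\sum_{t=1}^nI(W;Y_t\mid V_t).\tag{1}$$
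The first sum is carried by the link and the second by the scheduler. The *amortized capacity* is
$$\bar C(\pi)=\limsup_{n\to\infty}\frac1n\sup\sum_{t=1}^nI(W;Y_t\mid V_t).$$

Thus a link carrying $c$ bits per slot, together with the scheduler, carries at most $c+\bar C(\pi)$. Taking $S_t$ constant shows that $C(\pi)\le\bar C(\pi)$.

Our upper bounds hold for all traffic, stable or not, and our attacks keep the backlog bounded. The upper bounds rest on the following lemma. Let $\mathcal F_t$ consist of $W$, $Z$ and everything that happens before the service decision of slot $t$. Let $P_t$ be the law of $Y_t$ given $\mathcal F_t$.

**Lemma 1.** *Let $\Theta_1,\dots,\Theta_n$ be finite-valued, with $\Theta_t$ determined by $\mathcal F_t$ and also determined by $\Theta_n$. Let $Q_t$ be a distribution determined by $(V_t,\Theta_t)$. Then*
$$\sum_{t=1}^nI(W;Y_t\mid V_t)\le H(\Theta_n)+\mathbb E\sum_{t=1}^n\mathrm{KL}(P_t\|Q_t).$$

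The proof is in Appendix A.

Since we minimize over policies, a *converse* below is an attack on every policy, and *achievability* is the construction of a policy.

## IV. Two-user Case

**Theorem 1.** *Let $K=2$, let $\pi$ range over work-conserving policies, and put $c_0=(45\log3-30)/224=0.1844\ldots$*

*(a) $\displaystyle\min_\pi\bar C(\pi)=\tfrac12\log\tfrac43=0.2075\ldots$*

*(b) $\displaystyle c_0\le\inf_\pi C(\pi)\le\tfrac12\log\tfrac43$.*

*(c) For $0<\delta<c_0$, all $n\ge n_0(\delta)$ and every $\pi$, one of the users can send $\lfloor(c_0-\delta)n\rfloor$ uniform bits to the other in $n$ slots, with no key or link, so that they are decoded correctly with probability at least $\frac12-\delta$.*

The one-coin policy of Section III shows that $\frac12$ in (c) cannot be improved.

For comparison, the policy that settles every conflict by a fresh fair coin has $C=\bar C=\log\frac54\approx0.3219$, the capacity of a geometric server of rate $\frac12$ [5]. Appendix B gives a short proof. So the natural randomized policy is not optimal.

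We first introduce the function that governs the optimal policy, for general $K$. A *rule* $\nu$ assigns to each nonempty set $R$ of users a distribution on $R$. Draw $R$ from a law $P$, draw $G$ according to $\nu$ (with $G=*$ if $R=\emptyset$), and let $Y$ be the observation for the cut $T$. Define
$$I_T(P,\nu)=I(R;Y\mid R\cap T),\qquad \Gamma_K=\max_P\,\min_\nu\,\max_T\,I_T(P,\nu).\tag{2}$$
The function $I_T$ is continuous, and it is convex in $\nu$. Writing $\nu_R^T$ for the law of $Y$ given $R$, we have the standard identity
$$I_T(P,\nu)=\min_{Q_T}\sum_RP(R)\,c_T(R),\qquad c_T(R)=\mathrm{KL}\big(\nu_R^T\,\|\,Q_T(\cdot\mid R\cap T)\big).\tag{3}$$

**Lemma 2.** $\Gamma_2=\frac12\log\frac43$.

The proof is in Appendix C.

**Lemma 3.** *For every probability vector $(\lambda_T)$ on the cuts and every integer $k\ge1$, there are $\nu$ and $(Q_T)$ such that, for all $R$,*
$$\sum_T\lambda_Tc_T(R)\le\Gamma_K+\log(1+1/k)\quad\text{and}\quad\max_Tc_T(R)\le\log\big(K(k+1)\big).$$

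The proof is in Appendix D.

### A. Converse

A scheduler that identifies the decoder can silence the channel by giving him priority. We therefore construct traffic that has the same law whichever user is sending, and we bound the sum of the leakages in the two directions.

**Lemma 4.** *Let $V=(Z,S^n,Y^n)$, and let $\Lambda\ge0$ satisfy $\sum_w\mathbb P(W=w)\Lambda(w,v)\le1$ for every $v$. Then $I(W;V)\ge\mathbb E\log\Lambda(W,V)$. If the scheme has no link, then for all $N$ and $\gamma>0$ there is a keyless code with $N$ equiprobable messages and success probability at least $\mathbb P(\Lambda(W,V)\ge\gamma)-N/\gamma$.*

*Proof.* Jensen's inequality gives $\mathbb E\log[\Lambda(W,V)P(W)/P(W\mid V)]\le0$, which is the first claim. For the second, draw $N$ independent copies of $W$ as codewords and decode by maximizing $\Lambda$. A wrong codeword is independent of $V$, so by Markov's inequality it scores at least $\gamma$ with probability at most $1/\gamma$. Now fix the best codebook and key. ∎

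**The traffic.** Call $G_{t-1}$ the *holder* in slot $t$, with $G_0=1$, and call the other user the *rival*. Let $X_t=1$ if both users are present in slot $t$ and $X_t=0$ otherwise, with $X_0=0$. Slot $t$ has *type* $E_t=\mathsf h$, $\mathsf r$ or $\mathsf b$ according as the holder alone, the rival alone, or both are present. For parameters $\beta_0,\beta_1$, the type is drawn as follows, given the past.

| | $\mathsf h$ | $\mathsf r$ | $\mathsf b$ |
|---|---|---|---|
| $X_{t-1}=0$ | $2\beta_0/3$ | $1-\beta_0$ | $\beta_0/3$ |
| $X_{t-1}=1$ | $0$ | $1-\beta_1$ | $\beta_1$ |

A user issues a packet exactly when he is to be present and has none waiting. By induction, the holder enters slot $t$ with no packet and the rival with $X_{t-1}$ packets, so this traffic can be realized. The types form a Markov chain whose law does not depend on the policy. Someone is served in every slot, so both users always know $G_1,\dots,G_{t-1}$.

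**A backward weight.** Let $d\in\{1,2\}$ be the decoder, and let $B_t$ indicate his presence. His view $v$ determines $B^n$ and $G^n$. Call $x^n\in\{0,1\}^n$ *compatible* with $v$ if $x_t=B_t$ whenever $G_t\ne d$. The true sequence $X^n$ is compatible. A compatible sequence determines types: $e_t=\mathsf b$ if $x_t=1$, and otherwise $e_t=\mathsf h$ if $G_t=G_{t-1}$ and $e_t=\mathsf r$ if not.

For a conditional law $\omega(x\mid e)$ with $\omega(0\mid\mathsf h)=1$, put
$$\psi_d(x^n)=\frac12\prod_{t<n:\ G_t=d}\omega(x_t\mid e_{t+1}).$$
The factor with index $t$ involves only $x_t$ and $x_{t+1}$. Summing over $x_1,x_2,\dots,x_n$ in this order therefore gives
$$\sum_{x^n\text{ compatible}}\psi_d(x^n)\le1.\tag{4}$$
Each slot serves exactly one of the two users. Hence, on any trace $(R^n,G^n)$ of the traffic,
$$\psi_1\psi_2=\frac14\prod_{t=2}^n\omega(X_{t-1}\mid E_t).\tag{5}$$
The right side does not involve the scheduler's decisions.

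**Without a link.** Take $\beta_0=\beta_1=\frac58$, $\omega(1\mid\mathsf r)=\frac5{14}$ and $\omega(1\mid\mathsf b)=\frac58$.

The decoder must be present with probability $\frac58$ as holder, $\frac7{12}$ as a rival with no waiting packet, and $1$ as a rival with a waiting packet. He knows which case applies, so he draws $B_t$ from fresh key symbols. The encoder then knows $B_t$ too.

Let $W=(W_1,\dots,W_n)$ have independent components. If $B_t=0$, the encoder is present and $X_t=0$. If $B_t=1$, she uses $W_t$ to be present, making $X_t=1$, with the following probability.

| | $X_{t-1}=0$ | $X_{t-1}=1$ |
|---|---|---|
| decoder is the holder | $1/3$ | $1$ |
| decoder is the rival | $5/14$ | $5/8$ |

This produces the traffic above. In particular, under any fixed policy the trace has the same law for $d=1$ and $d=2$.

Fix a view $v$. Running the encoder's recursion with a message $w$ against the recorded $(B^n,G^n)$ generates a sequence $x^n$. For a random message, the probability $\mu_d(x^n)$ of generating $x^n$ is the product, over slots with $B_t=1$, of the probabilities that the last table assigns to $x_t$. Set $\Lambda_d(w,v)=\psi_d(x^n)/\mu_d(x^n)$ if $x^n$ is compatible, and $\Lambda_d(w,v)=0$ otherwise. By (4), Lemma 4 applies.

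At the true message, $\Lambda_d$ is a function of the trace, so we may evaluate $\Lambda_1$ and $\Lambda_2$ on a common trace. Each slot contributes the following factors.

| $(X_{t-1},E_t)$ | $(0,\mathsf h)$ | $(0,\mathsf r)$ | $(0,\mathsf b)$ | $(1,\mathsf r)$ | $(1,\mathsf b)$ |
|---|---|---|---|---|---|
| factor in $\psi_1\psi_2$ | $1$ | $\frac9{14}$ | $\frac38$ | $\frac5{14}$ | $\frac58$ |
| factor in $\mu_1\mu_2$ | $\frac23$ | $\frac9{14}$ | $\frac13\cdot\frac5{14}$ | $\frac38$ | $\frac58$ |
| ratio | $\frac32$ | $1$ | $3\cdot\frac{21}{20}$ | $\frac{20}{21}$ | $1$ |
| stationary probability | $\frac{30}{112}$ | $\frac{27}{112}$ | $\frac{15}{112}$ | $\frac{15}{112}$ | $\frac{25}{112}$ |

By the ergodic theorem for finite Markov chains,
$$\frac1n\log(\Lambda_1\Lambda_2)\to\frac{30\log\frac32+15\log3}{112}=2c_0$$
in probability and in mean. The convergence is uniform in $\pi$, because the law of the chain does not depend on $\pi$.

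By Lemma 4, the mutual informations in the two directions sum to at least $2c_0n-o(n)$. Hence $C(\pi)\ge c_0$. Moreover, for at least one $d$ we have $\mathbb P\big(\log\Lambda_d\ge(c_0-\delta/2)n\big)\ge\frac12-o(1)$. The second part of Lemma 4, with $\gamma=2^{(c_0-\delta/2)n}$, proves (c).

**With a link.** Take $\beta_0=\frac34$, $\beta_1=\frac12$ and $\omega(1\mid\mathsf r)=\omega(1\mid\mathsf b)=\frac12$. Let $W$ be the type sequence $E^n$ itself, and write $\mu$ for its law. The encoder follows these types and tells the decoder whether to be present, so that $S_t=B_t$. Again the trace has the same law for both values of $d$.

Set $\Lambda_d(e^n,v)=\psi_d(x^n)/\mu(e^n)$ if $e^n$ is the type sequence of a compatible $x^n$, and $\Lambda_d=0$ otherwise. By (4) and Lemma 4, $I(W;V)\ge\mathbb E\log(\psi_d/\mu)$.

To bound the information on the link, predict $B_t=1$ with probability $\frac23$ for the holder, $\frac12$ for a rival with no waiting packet, and $1$ for a rival with a waiting packet. Let $\kappa_d$ be the product of the predicted probabilities of the actual values $B_1,\dots,B_n$. The predictions use only the decoder's past, so the first sum in (1) is at most $\mathbb E\log(1/\kappa_d)$. Therefore
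$$\sum_tI(W;Y_t\mid V_t)\ge\mathbb E\log\frac{\psi_d\kappa_d}{\mu}.\tag{6}$$
The factors are now as follows.

| $(X_{t-1},E_t)$ | $(0,\mathsf h)$ | $(0,\mathsf r)$ | $(0,\mathsf b)$ | $(1,\mathsf r)$ | $(1,\mathsf b)$ |
|---|---|---|---|---|---|
| in $\psi_1\psi_2$ | $1$ | $\frac12$ | $\frac12$ | $\frac12$ | $\frac12$ |
| in $\kappa_1\kappa_2$ | $\frac13$ | $\frac16$ | $\frac13$ | $\frac13$ | $\frac23$ |
| in $\mu^2$ | $\frac14$ | $\frac1{16}$ | $\frac1{16}$ | $\frac14$ | $\frac14$ |
| in $\psi_1\psi_2\kappa_1\kappa_2/\mu^2$ | $\frac43$ | $\frac43$ | $\frac83$ | $\frac23$ | $\frac43$ |

The transitions $(0,\mathsf b)$ and $(1,\mathsf r)$ alternate, and $\frac83\cdot\frac23=(\frac43)^2$. So on every trace the product equals $(\frac43)^n$ up to a bounded factor. Adding (6) for $d=1$ and $d=2$ gives $\bar C(\pi)\ge\frac12\log\frac43$.

### B. Achievability

For every $K$ we construct a work-conserving policy with $\bar C\le\Gamma_K$. By Lemma 2, this completes the proof of Theorem 1.

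**The policy.** Divide time into blocks, the $k$-th of which has $k$ slots. The scheduler keeps a vector $\sigma_k$ of leakage accounts, one for each cut, with $\sigma_0=0$. In block $k$ it acts as follows.

- It takes $\lambda$ proportional to the positive part $\sigma_{k-1}^+$, or uniform if $\sigma_{k-1}^+=0$.
- It takes $\nu$ and $(Q_T)$ from Lemma 3 and serves by the rule $\nu$ in each slot, with fresh randomness.
- It sets $\sigma_k=\sigma_{k-1}+\Delta_k$, where
$$\Delta_{k,T}=\sum_{t\in\text{block }k}\big(c_T(R_t)-\Gamma_K-\log(1+1/k)\big).$$

For $K=2$, Appendix C gives $\nu$ explicitly. It favors the user whose account, as a decoder, is larger.

**The accounts.** Whatever the traffic, Lemma 3 gives $\langle\sigma_{k-1}^+,\Delta_k\rangle\le0$. Hence, in the Euclidean norm,
$$\|\sigma_k^+\|^2\le\|\sigma_{k-1}^++\Delta_k\|^2\le\|\sigma_{k-1}^+\|^2+O\big(k^2\log^2(k+1)\big).$$
It follows that $\|\sigma_k^+\|=O(k^{3/2}\log(k+1))$. The first $n$ slots meet $O(\sqrt n)$ blocks, an unfinished block contributes $O(\sqrt n\log n)$, and $k\log(1+1/k)\le\log e$. Thus, for every cut and every trace,
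$$\sum_{t\le n}c_T(R_t)\le n\Gamma_K+O(n^{3/4}\log n),\tag{7}$$
where each term uses the rule and reference laws of its own block.

**The leakage.** Fix any scheme with a link. Let $\Theta_t$ record how many times each set $R$ occurred in each block completed before slot $t$. Then $H(\Theta_n)=O(\sqrt n\log n)$, and $\Theta_t$ determines the current $Q_T$. The decoder knows his own queues, so $V_t$ determines $R_t\cap T$.

Apply Lemma 1 with $Q_t=Q_T(\cdot\mid R_t\cap T)$. Since $\mathrm{KL}(P_t\|Q_t)=c_T(R_t)$, inequality (7) gives $\bar C\le\Gamma_K$. ∎

## V. Bufferless Case

Suppose now that unserved packets are dropped, as in an arbiter whose requests must be renewed in each slot. Then $R_t$ is the set of users who issue a packet in slot $t$. Here the least stand-alone capacity can be found exactly for every $K$.

**Theorem 2.** *In the bufferless system with $K$ users, the minima over work-conserving policies satisfy*
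$$\min_\pi C(\pi)=\min_\pi\bar C(\pi)=\Gamma_K.$$
*This value is $\frac12\log\frac43$ for $K=2$, and it tends to $1$ as $K\to\infty$.*

By (2), this says that the best policy does as well against all adaptive codes as it could against the worst i.i.d. traffic announced in advance. The two evaluations are Lemma 2 and the following lemma.

**Lemma 5.** *$\Gamma_K\le1$ for all $K$, and $\Gamma_K\to1$.*

The proof is in Appendix E.

### A. Converse

Let $P$ attain the maximum in (2), and let $R_1,\dots,R_n$ be independent with law $P$. This traffic can be produced for any cut $T$. The key is $Z=(R_t\cap T)_{t\le n}$, and $W$ is independent randomness from which the encoder draws each $R_t\setminus T$ given $R_t\cap T$.

Fix a policy, and let $\nu_t$ be the conditional law of $G_t$ given $R_t$. It does not depend on $T$. With $\bar\nu=\frac1n\sum_t\nu_t$,
$$I(W;Z,Y^n)\ge I(R^n;Y^n\mid Z)\overset{(a)}\ge\sum_{t=1}^nI_T(P,\nu_t)\overset{(b)}\ge nI_T(P,\bar\nu).$$
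Step (a) uses $H(R^n\mid Z)=\sum_tH(R_t\mid R_t\cap T)$ and $H(R^n\mid Z,Y^n)\le\sum_tH(R_t\mid R_t\cap T,Y_t)$. Step (b) is convexity. The maximum of the right side over $T$ is at least $n\Gamma_K$, so $C(\pi)\ge\Gamma_K$.

### B. Achievability

The analysis in Section IV-B holds for arbitrary sequences $(R_t)$ and uses only that the decoder knows $R_t\cap T$. The same policy therefore has $C\le\bar C\le\Gamma_K$ in the bufferless system. ∎

## VI. Non-work-conserving Case

We return to the system with queues and allow the scheduler to idle. Number all packets in order of arrival, breaking ties by user index, and let $A_j$ be the arrival slot of packet $j$. An FCFS server of rate $\rho=1-\varepsilon$ would begin serving the packets at the times
$$F_1=A_1,\qquad F_j=\max\{A_j,\ F_{j-1}+1/\rho\}.\tag{8}$$

**Definition 3.** Let $0\le\varepsilon<1$ and let $D\ge1$ be an integer. A policy has *guarantee* $(\varepsilon,D)$ if, for every arrival sequence, each packet $j$ is surely served in a slot no later than $F_j+D$. Let $C^*(\varepsilon,D)$ be the infimum of $C(\pi)$ over these policies.

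**Theorem 3.** *Fix $K\ge2$ and put $\ell=\log\frac1{\varepsilon+1/D}$. As $\ell\to\infty$,*
$$C^*(\varepsilon,D)=\frac{\ell+O(\log\ell)}{D},$$
*with an implied constant depending only on $K$. The lower bound is attained by zero-error codes that use no feedback and do not depend on the policy. The upper bound holds for $\bar C$ as well.*

We may assume $\ell\ge16$, so that $\rho\ge\frac12$ and $D\ge2^\ell>\ell$. Both halves of the proof use
$$m=\lceil D/\ell\rceil\le2D/\ell,\qquad 1+\varepsilon D=D2^{-\ell}.$$

### A. Converse

Two users load the system at rate $\rho$, which leaves the scheduler few idle slots with which to hide the encoder's packet counts. All other users stay silent.

**Encoding.** Use $J\ge L$ frames of $L=D+8m$ slots, and put $n=JL$. Note that $L\le D(1+16/\ell)\le2D$. To send $u\in\{0,\dots,m-1\}^J$, the encoder issues
$$k_j=m+u_j-u_{j-1}\qquad(u_0=0)$$
packets in the first $k_j$ slots of frame $j$. The decoder has issued $\lfloor(\rho-m/L)t\rfloor$ packets by slot $t$.

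The encoder has issued $jm+u_j$ packets by the end of frame $j$. So the total number $N(t)$ of arrivals up to slot $t\le n$ satisfies
$$-m-1<N(t)-\rho t\le2m-1.$$
For packets $i\le j$ this gives $j-i\le\rho(A_j-A_i)+3m$. By (8),
$$F_j=\max_{i\le j}\{A_i+(j-i)/\rho\}\le A_j+6m.$$
Every packet is therefore served within $D+6m$ slots of its arrival. In particular, each of the encoder's packets is served in the frame in which it arrives.

**Decoding.** The decoder counts the slots of frame $j$ in which he is not served. He obtains $k_j+z_j$, where $z_j\ge0$ is the number of idle slots in that frame. At least $N(n-D-6m)\ge\rho n-L$ packets are served by slot $n$, so
$$\sum_jz_j\le\varepsilon n+L\le J(1+\varepsilon L).$$
Two inputs can thus be confused only if their vectors $k$ differ by at most $2J(1+\varepsilon L)$ in the 1-norm. The number of integer vectors with at most that norm is at most
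$$2^J\binom{\lfloor2J(1+\varepsilon L)\rfloor+J}{J}\le\big(6e(1+\varepsilon L)\big)^J\le\big(34\,D\,2^{-\ell}\big)^J.$$
The map $u\mapsto k$ is injective. Greedy selection among the $m^J$ inputs therefore gives a zero-error code with at least $(2^\ell/(34\ell))^J$ codewords. Its rate is at least
$$\frac{\ell-\log\ell-6}{D(1+16/\ell)}\ge\frac{\ell-\log\ell-22}{D}.$$

### B. Achievability

The policy reveals one finely resolved number about every $D$ slots. Everything else it reveals is resolved only to multiples of $m$. Put
$$M=(K+1)m,\qquad\tau=\lfloor(D-4M)/2\rfloor,\qquad g=\lfloor2\varepsilon\tau\rfloor+1.$$
Then $2\tau=D(1-O(1/\ell))$. For large $\ell$ we have $2\tau\ge D/2$, and hence
$$\tfrac13D2^{-\ell}\le\max\{1,\varepsilon D/2\}\le g\le D2^{-\ell}\le m.\tag{9}$$

**Forming jobs.** Jobs are formed after the arrivals of slots $\tau,2\tau,3\tau,\dots$

- At each of these times, each user's unassigned packets are cut, oldest first, into *full jobs* of $m$ packets. Fewer than $m$ packets per user remain.
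- At even multiples of $\tau$, the remaining packets of all users, if there are any, form one *mixed job*. It is padded with fewer than $g$ dummies to a multiple of $g$.

Every job has length at most $M$. Its *class* is the least value of $\lceil F_j/\tau\rceil$ among its packets.

**Serving jobs.** When free, the scheduler starts a waiting job of least class and runs it to completion. Ties are broken by earliest formation time and then by user index, with the mixed job last. If no job is waiting, it makes a *pause* of $m$ slots. Within a mixed job, each slot goes to a uniformly chosen remaining item, and a dummy gives an idle slot.

A slot given to a user is spent on his oldest waiting packet. His arrival times and deadlines both increase along his packets, so this exchange preserves feasibility. It suffices to check that every job finishes in time.

**The guarantee.** We claim that a job of class $i$ finishes by slot $(i+1)\tau+4M$. Each of its packets has $F_j>(i-1)\tau$, and $2\tau+4M\le D$, so the claim implies the guarantee.

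Consider the maximal uninterrupted run of jobs of class at most $i$ that ends with the given job. Each job in the run contains a packet that arrived by slot $i\tau$, so it was formed by slot $(i+1)\tau$. Let $a\tau$ be the earliest formation time in the run, and put $x=(i+1-a)\tau\ge0$.

The run is preceded by a pause or a job of higher class. This must have started before slot $a\tau$, since otherwise a job of the run would have been preferred. So the run starts before slot $a\tau+M$. Its slots are of four kinds.

1. *Packets that arrived by slot $(a-1)\tau$.* They were left unassigned at that time, so there are at most $Km$.
2. *Later packets with $F_j\le i\tau$.* Their values $F_j$ are at least $1/\rho$ apart and lie in an interval of length $x$, so there are at most $\rho x+1$.
3. *Packets with $F_j>i\tau$.* Their jobs have values of $F$ on both sides of $i\tau$. At most one full job per user and one mixed job can do so, giving at most $2Km$ packets.
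4. *Dummies.* The run has at most $x/(2\tau)+1$ mixed jobs, hence at most $\varepsilon x+g-1$ dummies.

The total is at most $x+3M$. The run therefore ends by $a\tau+M+x+3M=(i+1)\tau+4M$, as claimed.

**The leakage.** Let $\Theta_t$ list, in order, the pauses and jobs started up to slot $t$. For a full job it records the owner, and for a mixed job the formation time and padded length.

During a pause or a full job, $\Theta_t$ determines $Y_t$. During a mixed job, user $i\in T$ is served with probability equal to the number of his remaining items divided by the remaining length. The number of his items in that job depends only on his own arrivals. Thus $P_t$ is always determined by $(V_t,\Theta_t)$, and Lemma 1 with $Q_t=P_t$ gives
$$\sum_{t=1}^nI(W;Y_t\mid V_t)\le H(\Theta_n).\tag{10}$$

It remains to count the values of $\Theta_n$, for $n\ge D$. A *group* is either a single mixed job or the set of full jobs with a given owner, class and formation time. Packets that arrive by slot $n$ have $F_j\le(2K+1)n$. Along one user's full jobs, class and formation time are both nondecreasing, and each takes $O(n/D)$ values. So $O(n/D)$ groups are formed by slot $n$.

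Split the list into *segments*, the maximal stretches of pauses or of jobs from one group. A segment ends only when its group is exhausted or new jobs have been formed. Hence there are $O(n/D)$ segments. The list has at most $n/m+1+n/(2\tau)=O(n\ell/D)$ entries. Each segment is of one of $K+2$ kinds: pauses, a mixed job, or full jobs of a given owner. By the bound $\binom{r+s}{s}\le(e(1+r/s))^s$, the sizes and kinds of all segments can be chosen in at most $2^{O((n/D)\log\ell)}$ ways.

Mixed jobs are started in order of formation. To complete the description, it therefore suffices to record, for each even multiple of $\tau$ up to $n$, the length of its mixed job, or $0$ if no such job has started. By (9), each record takes at most $1+M/g\le2^\ell$ values when $\ell$ is large. Altogether,
$$\frac{H(\Theta_n)}n\le\frac{\ell}{2\tau}+O\Big(\frac{\log\ell}{D}\Big)=\frac{\ell+O(\log\ell)}D.$$
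With (10), this proves Theorem 3. ∎

## VII. Conclusion

No work-conserving scheduler can bring the covert capacity between two users below $0.1844$ bits per slot. A randomized policy that balances the leakage in the two directions holds it to $\frac12\log\frac43$. That value is exactly optimal for the amortized capacity and for the bufferless system. When the scheduler may lag behind FCFS, Theorem 3 gives the asymptotically exact tradeoff among leakage, delay and throughput.

Two questions remain open for work-conserving schedulers with queues. For two users, we have located the least stand-alone capacity only within $[0.1844,\,0.2076]$. For $K\ge3$, our results place it between $c_0$ and $\Gamma_K$.

## Appendix A. Proof of Lemma 1

The variables $W$, $V_t$ and $\Theta_t$ are determined by $\mathcal F_t$. Therefore
$$
\begin{aligned}
I(W;Y_t\mid V_t)&\le I(\Theta_t;Y_t\mid V_t)+I(\mathcal F_t;Y_t\mid V_t,\Theta_t)\\
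&\le I(\Theta_n;Y_t\mid V_t)+\mathbb E\,\mathrm{KL}(P_t\|Q_t).
\end{aligned}
$$
The second step uses that $\Theta_n$ determines $\Theta_t$, and that the true law of $Y_t$ given $(V_t,\Theta_t)$ minimizes the expected divergence. Since $V_{t+1}$ contains $(V_t,Y_t)$, the chain rule gives $\sum_tI(\Theta_n;Y_t\mid V_t)\le H(\Theta_n)$. ∎

## Appendix B. Capacity of the Fair-coin Policy

Apply Lemma 1 with constant $\Theta_t$. Take $Q_t(*)=\frac15$ when the decoder is present and $Q_t(*)=1$ otherwise. When he is present, the divergence equals $\log\frac54$ whether or not the encoder is present. When he is absent it is zero. Hence $\bar C\le\log\frac54$.

For the lower bound, let the decoder always be present. Using $W$, the encoder issues a packet with probability $\frac25$ in slot 1 and after each of her departures, and with probability $\frac15$ after a slot in which she was absent. She issues none while she is waiting.

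By induction, she is present with probability $\frac25$ given $Y^{t-1}$. Indeed, after the decoder is served she is waiting with probability $\frac14$, and $\frac14+\frac34\cdot\frac15=\frac25$. Therefore $I(W;Y^n)=n\big(h_2(\frac15)-\frac25\big)=n\log\frac54$. ∎

## Appendix C. Proof of Lemma 2

Here and in Appendix D we use the minimax theorem [20]: for a continuous function on a product of two compact convex subsets of Euclidean spaces, concave in the maximized variable and convex in the minimized one, the maximum and minimum may be exchanged.

**Lower bound.** Let $P$ be uniform on $\{1\}$, $\{2\}$ and $\{1,2\}$. The sum $I_{\{1\}}+I_{\{2\}}$ is convex in the probability that user 1 wins a conflict, and symmetric about $\frac12$. It is therefore least at $\frac12$. There each term equals $\frac23\big(h_2(\frac14)-\frac12\big)=\frac12\log\frac43$.

**Upper bound.** Put $z=\sqrt3/2$. By the minimax theorem it suffices to find, for each $p\in[0,1]$, a rule such that $pI_{\{1\}}+(1-p)I_{\{2\}}\le\log(1/z)$ for every $P$. If $p\in\{0,1\}$, give priority to the user with positive weight, and the left side is zero.

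Otherwise let $p_1=p$ and $p_2=1-p$, and define
$$f(p)=(1-z^{1/p})^p.$$
In (3), let $Q_{\{i\}}$ serve a present user $i$ with probability $z^{1/p_i}$, and put all its mass on $*$ when he is absent. The weighted cost $p_1c_{\{1\}}(R)+p_2c_{\{2\}}(R)$ is $0$ for $R=\emptyset$ and $\log(1/z)$ for a singleton. If user 1 loses a conflict with probability $s$, the weighted cost of $R=\{1,2\}$ is
$$\log(1/z)-h_2(s)-s\log f(p)-(1-s)\log f(1-p).$$
For $s=f(p)/(f(p)+f(1-p))$ this equals $\log(1/z)-\log\big(f(p)+f(1-p)\big)$. It remains to prove
$$f(p)+f(1-p)\ge1.\tag{11}$$

Let $\phi=\ln f$ and $u=\ln(1/z)/p$. Differentiation gives
$$\phi'(p)=\ln(1-e^{-u})-\frac u{e^u-1}<0,\qquad\phi''(p)=-\frac1p\Big(\frac{u/2}{\sinh(u/2)}\Big)^2\in\Big[-\frac1p,0\Big).$$
So $\phi$ is concave and $(\phi')^2$ is increasing. Since $\phi'(\frac13)<-1.84$, we have $f''/f=\phi''+(\phi')^2>0$ on $[\frac13,1]$. For $p\in[\frac13,\frac23]$, convexity gives $f(p)+f(1-p)\ge2f(\frac12)=1$.

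For $p\in(0,\frac13]$, the weighted arithmetic-geometric mean inequality gives
$$\ln\big(f(p)+f(1-p)\big)\ge h_2(0.3)\ln2+0.7\,\phi(p)+0.3\,\phi(1-p).$$
The right side is concave in $p$, so it suffices to check the endpoints. We have $h_2(0.3)\ln2>0.610$, $\phi(0^+)=0$, $\phi(1)>-2.011$, $\phi(\frac13)>-0.350$ and $\phi(\frac23)>-1.094$. The endpoint values thus exceed $0.006$ and $0.036$. The range $p\ge\frac23$ follows by symmetry, which proves (11). ∎

## Appendix D. Proof of Lemma 3

Put $\eta=1/(k+1)$. Restrict each $Q_T(\cdot\mid R\cap T)$ to distributions on $T\cup\{*\}$ with all entries at least $\eta/K$. Then $c_T(R)\le\log(K(k+1))$. The function
$$\Phi(P;\nu,Q)=\sum_RP(R)\sum_T\lambda_Tc_T(R)$$
is continuous, linear in $P$, and jointly convex in $(\nu,Q)$.

Given $P$, choose $\nu$ with $I_T(P,\nu)\le\Gamma_K$ for all $T$. Take $Q_T$ to be $1-\eta$ times a minimizer in (3) plus $\eta$ times the uniform law. This is admissible because $|T\cup\{*\}|\le K$, and it gives
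$$\Phi\le\Gamma_K-\log(1-\eta)=\Gamma_K+\log(1+1/k).$$
By the minimax theorem, one pair $(\nu,Q)$ satisfies this bound for every $P$, and in particular for every point mass. ∎

## Appendix E. Proof of Lemma 5

Under the uniform rule, a served user who lies in $T$ is uniform on $R\cap T$. Only the indicator of $G\in T$ then carries information, so $\Gamma_K\le1$.

Now let $K\ge2^q$ with $q\ge4$, and put $N=\lfloor\sqrt q\rfloor$. Identify $2^q$ of the users with $\{0,1\}^q$. Choose a center $\xi\in\{0,1\}^q$ and a radius $r\in\{1,\dots,N\}$ independently and uniformly. Let $R$ be the set of points at Hamming distance exactly $r$ from $\xi$, and let $P$ be its law. Consider the cuts $T_i=\{y\in\{0,1\}^q:y_i=1\}$.

The set $R\cap T_i$ is determined by $(\xi_j)_{j\ne i}$ and $r+\xi_i$. Given these, $\xi_i$ is uniform unless $r+\xi_i\in\{1,N+1\}$, an event of probability $1/N$. Hence $H(\xi_i\mid R\cap T_i)\ge1-1/N$.

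Under any rule, the served user $G$ differs from $\xi$ in at most $N$ coordinates. So for some $i$, the $i$-th coordinate of $G$ differs from $\xi_i$ with probability at most $N/q\le\frac12$. The observation $Y$ for the cut $T_i$ reveals that coordinate. Data processing and Fano's inequality give
$$I_{T_i}(P,\nu)\ge I(\xi_i;Y\mid R\cap T_i)\ge1-\frac1N-h_2\Big(\frac Nq\Big),$$
which tends to $1$ as $q\to\infty$. ∎
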